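\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{url}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{theorem}{section} \numberwithin{equation}{section}

\newcommand{\mff}{\mathfrak{f}}
\newcommand{\mfd}{\mathfrak{d}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Gal}{\textnormal{Gal}}
\newcommand{\End}{\textnormal{End}}
\newcommand{\rd}{\textnormal{rd}}
\newcommand{\Disc}{\textnormal{Disc}}

\begin{document}
\title[Large degree Galois representations]
{A short unconditional proof of the Rouse--Thorne bound for degrees of Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Artin Conjecture and the Generalized Riemann Hypothesis,
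Rouse and Thorne showed that the group of a Galois extension $L/K$ of
number fields has an irreducible complex representation of degree
$\gg (\log [L:\Q])^{1/5} (\log \rd_L)^{-2/5} [K:\Q]^{-3/5}$. We give a
short proof which needs neither hypothesis and yields a stronger bound.
It uses only elementary group theory, Minkowski's bound, and class field
theory.
\end{abstract}
\maketitle

\section{Introduction}

The {\itshape root discriminant} $\rd_L := |\Disc(L)|^{1/[L:\Q]}$ of a
number field $L \neq \Q$ is bounded away from $1$. This goes back to
Minkowski, and the much better constants obtained by analytic methods are
surveyed by Odlyzko \cite{O}. On the other hand, $\rd_L$ need not grow with
the degree: it is constant along the infinite class field towers of Golod
and Shafarevich \cite{GS}.

A Galois extension of large degree and small root discriminant must,
however, have a group which is far from abelian. Leshin \cite{Leshin} showed
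that a number field has only finitely many solvable extensions of bounded
derived length and bounded root discriminant. Rouse and Thorne \cite{RT}
measured the distance from an abelian group by the largest degree of an
irreducible representation. They bounded this degree from below
unconditionally \cite[Theorem 1.1]{RT}, and much more sharply on the
assumption that Artin $L$-functions satisfy the Artin Conjecture and the
Riemann Hypothesis \cite[Theorem 1.2]{RT}.

The purpose of this paper is to give a simpler proof of their sharper bound.
The proof is unconditional, and gives somewhat more.

\begin{theorem}\label{thm_main}
Let $L/K$ be a Galois extension of number fields, and let $r$ be the largest
degree of an irreducible complex representation of $\Gal(L/K)$. Then
\begin{equation}\label{eq:main}
\log [L:\Q] \leq 112\, r^4 \log_2(2r)\, [K:\Q] \log \rd_L .
\end{equation}
\end{theorem}

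In particular, Theorem 1.2 of \cite{RT} holds without its hypotheses, and
with an explicit constant.

\begin{corollary}\label{cor_RT}
With the same notation, if $L \neq \Q$ then
\[
r \geq \frac{(\log [L:\Q])^{1/5}}{4\, (\log \rd_L)^{2/5}\, [K:\Q]^{3/5}}.
\]
\end{corollary}

\begin{remark}
Theorem \ref{thm_main} also implies Theorem 1.1 of \cite{RT}; see the end of
Section \ref{sec_main}. The proof of Theorem 1.2 in \cite{RT} counts Artin
representations of bounded degree and conductor. It does so by estimating
conductors of tensor products, applying the explicit formula to
Rankin--Selberg convolutions, and packing Frobenius eigenvalues on the unit
circle. We bypass this count, and so we do not reprove it or its application
to unramified extensions \cite[Corollary 1.3]{RT}.
\end{remark}

Our approach is to look only at abelian extensions $E/F$ inside $L/K$ for
which $[F:K]$ is small. Their groups are the quotients $H/H'$, where $H$ has
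small index in $\Gal(L/K)$ and $H'$ is its commutator subgroup. Class field
theory bounds these quotients, and the following result then bounds the
whole group.

\begin{theorem}\label{thm_group}
Let $G$ be a finite group whose irreducible complex representations have
degree at most $r$, and put $s = 2r^2$. Suppose that $|H/H'| \leq a$ for
every subgroup $H$ of index at most $s$. Then
\[
|G| \leq s a\, (ra)^{2 s \log_2 r}.
\]
\end{theorem}

To prove this, we consider the elements having at most $s$ conjugates. They
generate a subgroup of index at most $s$, each has order at most $ra$, and
that subgroup becomes abelian once at most $2 \log_2 r$ of their conjugacy
classes are factored out.

The closest earlier argument is the proof of the unconditional bound in
\cite[Section 3]{RT}. From it we take the ideas of passing to an abelian
extension of an intermediate field and of counting ray class characters; our
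Lemma \ref{lem_abelian} is a shorter form of that count. Rouse and Thorne
take $E = L$, which requires an abelian subgroup, and the one supplied by
\cite[Theorem 12.23]{I} is only guaranteed to have index at most $(r!)^2$.
Even the index $r^8$ available through the classification of finite simple
groups (see \cite{CHMN}) would give only the exponent $1/8$ when inserted in
Lemma \ref{lem_abelian}. Allowing $E \neq L$ brings the index down to $2r^2$.

\begin{remark}
The subgroup generated by the small conjugacy classes comes from
P.~M.~Neumann's work \cite{PMN} on groups with many commuting pairs (see
also \cite{E}). Neumann controls its commutator subgroup through the theory
of groups with bounded conjugacy classes, but here Dietzmann's lemma is
enough. The relation between representations and the quotients $H/H'$ has
been studied by Lubotzky and Martin \cite{LM}, Sabatini \cite{S}, and
Jezernik \cite{J}. The upper bounds on the number of representations in
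\cite{S} and \cite{J} give inequalities of the same kind as
Theorem \ref{thm_group}, but these involve the number of generators of $G$
and rely on the classification. None of these results is used below.
\end{remark}

The arithmetic half of the proof can be seen already when $L/\Q$ is abelian.
The characters of $\Gal(L/\Q)$ are then Dirichlet characters, and $\rd_L$ is
the geometric mean of their conductors $N_\chi$. At most $m$ of them have
conductor $m$, so the inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:simple}
\frac{[L:\Q]}{\rd_L^{3}} \leq \sum_{\chi} N_\chi^{-3}
\leq \sum_{m \geq 1} m^{-2} = \zeta(2).
\end{equation}

All groups below are finite and all representations are complex. We write
$b(G)$ for the largest degree of an irreducible representation of $G$, $h_F$
for the class number of a number field $F$, and $\N\mfm$ for the absolute
norm of an ideal $\mfm$.

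Section \ref{sec_background} lists the textbook facts about number fields
that we use. Theorem \ref{thm_group} is proved in Section \ref{sec_group},
and Theorem \ref{thm_main} and Corollary \ref{cor_RT} are deduced in
Section \ref{sec_main}.

\section{Background on discriminants, class numbers, and conductors}
\label{sec_background}

Let $F$ be a number field of degree $f$. A comparison of Euler products
shows that its Dedekind zeta function satisfies
\begin{equation}\label{eq:zeta}
\zeta_F(2) = \sum_{\mfm} (\N\mfm)^{-2} \leq \zeta(2)^f .
\end{equation}

By Minkowski's bound \cite[Theorem 4.3]{milneANT}, every ideal class of $F$
contains an integral ideal of norm at most
$(4/\pi)^{f/2} (f!/f^f) |\Disc(F)|^{1/2}$. For $f \geq 2$ we have
$f^f/f! \geq 2^{f-1} \geq 2^{f/2}$, so this norm is at most
$(2/\pi)^{f/2} |\Disc(F)|^{1/2}$. As norms are at least $1$, it follows that
\begin{equation}\label{eq:mink}
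\rd_F \geq \pi/2 \qquad \text{if } F \neq \Q.
\end{equation}
It also follows that each ideal class contributes at least $|\Disc(F)|^{-1}$
to the sum in \eqref{eq:zeta}. Hence, for every $F$,
\begin{equation}\label{eq:class}
h_F \leq \zeta(2)^f\, |\Disc(F)| .
\end{equation}

For a finite extension $E/F$ with relative discriminant $\mfd_{E/F}$, we
have $|\Disc(E)| = |\Disc(F)|^{[E:F]} \N\mfd_{E/F}$ \cite[III.2.10]{N}, and
in particular $\rd_F \leq \rd_E$. When $E/F$ is abelian, the
conductor-discriminant formula \cite[VII.11.9]{N} turns this into
\begin{equation}\label{eq:cond_disc}
|\Disc(E)| = |\Disc(F)|^{[E:F]} \prod_{\chi} \N\mff(\chi),
\end{equation}
where $\chi$ runs over the $[E:F]$ characters of $\Gal(E/F)$ and
$\mff(\chi)$ is the finite part of the conductor of $\chi$.

By Artin reciprocity (see \cite[VII.11.10]{N}), the $\chi$ with
$\mff(\chi) = \mfm$ define distinct characters of the ray class group of $F$
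modulo $\mfm$ and all the real places. This group has order at most
$2^f h_F \N\mfm$ \cite[Theorem V.1.7]{milneCFT}, and therefore
\begin{equation}\label{eq:ray}
\#\{\chi : \mff(\chi) = \mfm\} \leq 2^f h_F\, \N\mfm .
\end{equation}

\section{Proof of Theorem \ref{thm_group}}\label{sec_group}

If $H$ is a subgroup of $G$, then by Frobenius reciprocity every irreducible
representation of $H$ occurs in the restriction of an irreducible
representation of $G$. In particular, $b(H) \leq b(G)$.

We need two classical lemmas, whose proofs we include. The first combines
theorems of Clifford and Gallagher \cite[Chapter 6]{I}, and the second is
Dietzmann's lemma \cite[14.5.7]{R}.

\begin{lemma}\label{lem_double}
If $N$ is a normal subgroup of $M$ and $M/N$ is not abelian, then
$b(M) \geq 2 b(N)$.
\end{lemma}

\begin{proof}
Let $V$ be an irreducible representation of $N$ of degree $b(N)$, contained
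in an irreducible representation $W$ of $M$. Then $W$ is the sum of the
irreducible $N$-modules $gV$ for $g \in M$, so $\dim W$ is a multiple of
$\dim V$. We may therefore assume that $W = V$. Let $U$ be an irreducible
representation of $M/N$ of degree at least $2$. As $N$ acts irreducibly on
$W$ and trivially on $U$, Schur's lemma gives
$\End_N(W \otimes U) = 1 \otimes \End(U)$, and hence
$\End_M(W \otimes U) = 1 \otimes \End_M(U) = \C$. Thus $W \otimes U$ is
irreducible, of degree at least $2b(N)$.
\end{proof}

\begin{lemma}\label{lem_dietz}
Let $Y = \{y_1, \dots, y_m\}$ be a union of conjugacy classes of $G$, and
suppose that each $y_i$ has order at most $e$. Then
$|\langle Y \rangle| \leq e^m$.
\end{lemma}

\begin{proof}
Write $g \in \langle Y \rangle$ as a word $y_{i_1} \cdots y_{i_k}$, choosing
the lexicographically first among the shortest such words. If it contained
consecutive letters $y_j y_i$ with $j > i$, we could replace them by the two
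letters $y_i$ and $y_i^{-1} y_j y_i \in Y$, and obtain an earlier word of
the same length. Hence $g = y_1^{c_1} \cdots y_m^{c_m}$ for some
$c_i \geq 0$, and each factor takes at most $e$ values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_group}]
Let $X$ be the set of elements of $G$ having at most $s$ conjugates, and let
$H = \langle X \rangle$.

{\bf The index of $H$.}
The squares of the degrees of the irreducible representations sum to $|G|$,
so $G$ has at least $|G|/r^2 = 2|G|/s$ conjugacy classes. At most $|G|/s$
of these have more than $s$ elements. Therefore $|X| \geq |G|/s$, and
$[G:H] \leq s$.

{\bf The orders of the elements of $X$.}
Let $x \in X$ have order $m$ and centralizer $C$, so that $[G:C] \leq s$.
Choose an irreducible representation $\rho$ of $C$ whose restriction to
$\langle x \rangle$ contains a faithful one-dimensional character. As $x$ is
central in $C$, the operator $\rho(x)$ is multiplication by a primitive
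$m$th root of unity $\omega$. Thus $\det \rho(x) = \omega^{\deg \rho}$ has
order at least $m/\deg\rho \geq m/r$. But $\det \rho$ factors through
$C/C'$, which has order at most $a$. Hence $m \leq ra$.

{\bf An abelian quotient of $H$.}
We construct normal subgroups $1 = N_0 \subset N_1 \subset \cdots$ of $G$,
all contained in $H$. If $H/N_i$ is not abelian, then some two of the
generators $x, y \in X$ fail to commute modulo $N_i$, and we let $N_{i+1}$
be generated by $N_i$ and the $G$-conjugates of $x$ and $y$. Then
$N_{i+1}/N_i$ is not abelian, so $b(N_{i+1}) \geq 2b(N_i)$ by
Lemma \ref{lem_double}. Since $b(N_i) \leq r$ for all $i$, after
$t \leq \log_2 r$ steps we reach a subgroup $N = N_t$ with $H/N$ abelian.
In particular, $[H:N] \leq |H/H'| \leq a$.

By construction, $N$ is generated by at most $2t$ conjugacy classes, each
consisting of at most $s$ elements of order at most $ra$.
Lemma \ref{lem_dietz} now gives
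\[
|G| = [G:H]\,[H:N]\,|N| \leq s a\, (ra)^{2st}
\leq s a\, (ra)^{2s \log_2 r}. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_main}

It remains to find a value of $a$ for a Galois group, which we do by
carrying out \eqref{eq:simple} over an arbitrary base field.

\begin{lemma}\label{lem_abelian}
If $E/F$ is an abelian extension of number fields, then
$[E:F] \leq \rd_E^{\,7[F:\Q]}$.
\end{lemma}

\begin{proof}
We may assume that $E \neq \Q$. Put $f = [F:\Q]$, and let $q$ be the
geometric mean of $\N\mff(\chi)$ over the characters $\chi$ of $\Gal(E/F)$.
Then $q\,|\Disc(F)| = \rd_E^f$ by \eqref{eq:cond_disc}. The inequality of
arithmetic and geometric means, followed by \eqref{eq:ray}, \eqref{eq:zeta}
and \eqref{eq:class}, gives
\[
\frac{[E:F]}{q^3} \leq \sum_{\chi} (\N\mff(\chi))^{-3}
\leq 2^f h_F \sum_{\mfm} (\N\mfm)^{-2}
\leq \big(2\zeta(2)^2\big)^f\, |\Disc(F)| .
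\]
By \eqref{eq:mink} we have $2\zeta(2)^2 < 6 < (\pi/2)^4 \leq \rd_E^4$, and so
\[
[E:F] \leq \rd_E^{4f} \big(q\,|\Disc(F)|\big)^3 = \rd_E^{7f}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We may assume that $L \neq \Q$. Put
\[
G = \Gal(L/K), \qquad n = [K:\Q], \qquad s = 2r^2, \qquad a = \rd_L^{7sn}.
\]
Let $H$ be a subgroup of $G$ of index at most $s$, and let $F$ and $E$ be
the fixed fields of $H$ and $H'$. Then $E/F$ is abelian with group $H/H'$,
while $[F:\Q] \leq sn$ and $\rd_E \leq \rd_L$. Lemma \ref{lem_abelian} shows
that $|H/H'| \leq a$, so Theorem \ref{thm_group} applies. By \eqref{eq:mink}
we have $a \geq 2^{sn} \geq sn \geq r$, and therefore
\[
[L:\Q] = n|G| \leq sn \cdot a\, (ra)^{2s\log_2 r}
\leq a^{2 + 4s\log_2 r} \leq a^{4s \log_2(2r)} .
\]
Since $4s \cdot 7sn = 112 r^4 n$, taking logarithms gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_RT}]
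As $r$ is a positive integer, we have $\log_2(2r) \leq r$, and
\eqref{eq:main} gives
\begin{equation}\label{eq:fifth}
\log [L:\Q] \leq 112\, r^5\, [K:\Q] \log \rd_L .
\end{equation}
By \eqref{eq:mink} we have $\log \rd_L > 0.45$, so the right side is at most
$(4r)^5 [K:\Q]^3 (\log \rd_L)^2$. The corollary follows on taking fifth
roots.
\end{proof}

\begin{remark}
For $L \neq \Q$ we have
$\log(112 r^5) \leq 5r \leq 12 r \log \rd_L$ and
$\log\log \rd_L \leq r \log \rd_L$. Taking logarithms in \eqref{eq:fifth}
therefore gives
\[
r \geq \frac{\log\log [L:\Q] - \log [K:\Q]}{13 \log \rd_L}.
\]
This implies Theorem 1.1 of \cite{RT}, and removes the factor
$\log\log\log [L:\Q]$ which is lost there.
\end{remark}

\end{document}
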